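\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frF}{\mathfrak{F}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ric}{Ric}

\title{Signs of the CR Yamabe constant on a product of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32V20, 32V05, 53D10}
\keywords{CR Yamabe constant, contact structure, circle bundle}

\begin{document}

\begin{abstract}
Sung and Takeuchi proved that, in every odd dimension at least seven,
some compact simply-connected manifold carries two strongly pseudoconvex
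CR structures whose CR Yamabe constants have opposite signs and whose
contact structures are not isomorphic.
We give a short and elementary proof, which also covers dimension five.
The manifold is $S^{2} \times S^{2n-1}$, and the negative sign comes from
one integration by parts on $S^{2}$.
\end{abstract}

\maketitle

\section{Introduction}

In conformal geometry, a negative Yamabe constant imposes no restriction
on the topology of a compact manifold of dimension at least three.
It can always be produced by perturbing a given metric~\cite{Aub70}.
Such perturbations are harder to find in CR geometry,
since they have to preserve integrability.

Let $(X, H, J)$ be a compact strongly pseudoconvex CR manifold of
dimension $2n+1$.
Its \emph{CR Yamabe constant}, introduced by Jerison and Lee~\cite{JL87}, is
\[
  \lambda(X, H, J) \coloneqq \inf_{\theta} \frF(\theta),
  \qquad
  \frF(\theta) \coloneqq
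  \frac{\int_{X} R_{\theta} \, d\mu_{\theta}}
       {(\int_{X} d\mu_{\theta})^{n/(n+1)}}.
\]
Here $\theta$ runs over the contact forms with positive Levi form,
$R_{\theta}$ denotes the pseudohermitian scalar curvature,
and $d\mu_{\theta} = \theta \wedge (d\theta)^{n}$.

For each $n \geq 3$, Sung and Takeuchi~\cite[Theorem 1.2]{ST} found a
compact simply-connected $(2n+1)$-manifold with two strongly pseudoconvex
CR structures for which $\lambda$ has opposite signs and the cooriented
contact structures are not isomorphic.
Our purpose is to give a simple proof of this theorem on inequivalent CR
structures, in the following slightly stronger form.

\begin{theorem}
\label{thm:main}
Let $n \geq 2$.
The compact simply-connected manifold $X = S^{2} \times S^{2n-1}$ carries
strongly pseudoconvex CR structures $(H, J)$ and
$(\widetilde{H}, \widetilde{J})$ such that
\[
  \lambda(X, H, J) > 0 > \lambda(X, \widetilde{H}, \widetilde{J})
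\]
and no diffeomorphism of $X$ maps $H$ to $\widetilde{H}$.
\end{theorem}

The proof in~\cite{ST} takes circle bundles over two different complex
manifolds, one for each sign, and then has to identify them.
It uses a deformation of the Barlow surface with ample canonical bundle,
the K\"ahler-Einstein metrics of Aubin, Yau, and Tian,
Wall's theorem on unimodular forms,
and Jupp's classification of $6$-manifolds.
We keep from~\cite{ST} the use of circle bundles and of the first Chern
class, but need none of these results.

The closest work to ours is that of Legendre, Scarpa, and
T{\o}nnesen-Friedman~\cite{LST26}.
They showed that the sign can change on a fixed contact manifold, and that
every compact toric contact manifold of Reeb type has a compatible CR
structure with $\lambda < 0$.
They also give explicit deformations over $\CP^{1}$ and over projective
bundles.
Their general theorem rests on moment polytopes and symplectic potentials,
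a formula for $\frF$ on the polytope, and its asymptotics as the potential
degenerates.
Theorem~\ref{thm:main} can also be deduced from their theorem, applied to
the circle bundles over $\CP^{1} \times \CP^{n-1}$ that we use below.
These bundles and their topology are well known;
see Wang and Ziller~\cite{WZ90} and Boyer, Galicki, and Ornea~\cite{BGO07}.

What we add is a direct argument for the negative sign, which uses neither
toric theory nor degenerating metrics.
We multiply the metric of the factor $\CP^{1}$ by a function $v$ and use a
power of $v$ as the test function.
For a suitable power, the gradient term of the functional changes its sign;
see~\eqref{eq:key}.
It then suffices to let $v$ oscillate between $1/2$ and $3/2$.
Perturbations with large gradient are a classical device in the Riemannian
case~\cite{Aub70}.
The only analytic result needed for Theorem~\ref{thm:main} is the
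Folland-Stein inequality, which gives the positive sign.

The introduction of~\cite{ST} contains another, independent theorem,
on the variation of $\lambda$ in a K\"ahler class.
Let $(M, \omega)$ be a compact connected Hodge manifold of dimension $n$,
and let $\calK$ be the set of $\varphi \in C^{\infty}(M)$ with
$\omega_{\varphi} \coloneqq \omega + i \partial \bar{\partial} \varphi > 0$.
On the associated circle bundle $p \colon P \to M$,
each $\varphi \in \calK$ gives a CR structure and a contact form
$\theta_{\varphi}$ with $d\theta_{\varphi} = p^{*} \omega_{\varphi}$.
Write $\lambda_{\varphi}$ for its CR Yamabe constant.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]
\label{thm:varying}
The function $\varphi \mapsto \lambda_{\varphi}$ is continuous on $\calK$
in the $C^{4}$-topology.
If $\theta_{0}$ minimizes $\frF$, then
\[
  \lambda_{\varphi} < \lambda_{0}
  = \frac{2 n \pi \, c_{1}(M) \cup [\omega]^{n-1}}{([\omega]^{n})^{n/(n+1)}}
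\]
whenever the scalar curvature of $\omega_{\varphi}$ is not constant.
The form $\theta_{0}$ is a minimizer when $\omega$ is K\"ahler-Einstein,
and also when its scalar curvature is a non-positive constant.
\end{theorem}

We include a short proof for completeness.
It follows the outline of~\cite{ST} with two shortcuts, and its
K\"ahler-Einstein case still relies on theorems of Jerison-Lee and Wang.

Section~\ref{sec:CR} fixes our conventions.
Section~\ref{sec:deformation} produces both signs of $\lambda$,
and Section~\ref{sec:construction} completes the proof of
Theorem~\ref{thm:main}.
Theorem~\ref{thm:varying} is treated in Section~\ref{sec:continuity},
on which nothing else depends.

\section{CR manifolds}
\label{sec:CR}

Let $(X, H, J)$ be as in the introduction, and let $\theta$ be a contact
form whose Levi form $L_{\theta} = d\theta(\cdot, J \cdot)$ is positive
on $H$.
Choose local $1$-forms $\theta^{1}, \dots, \theta^{n}$ that annihilate the
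Reeb vector field and restrict to a $(1,0)$-coframe of $H$, and write
$d\theta = i h_{\alpha \bar{\beta}} \theta^{\alpha} \wedge \theta^{\bar{\beta}}$.
The Tanaka-Webster connection forms $\omega_{\alpha}{}^{\beta}$ and the
torsion $(0,1)$-forms $\tau^{\beta}$ are the unique solution of
\begin{equation}
\label{eq:structure}
  d\theta^{\beta}
  = \theta^{\alpha} \wedge \omega_{\alpha}{}^{\beta}
    + \theta \wedge \tau^{\beta},
  \qquad
  d h_{\alpha \bar{\beta}}
  = \omega_{\alpha \bar{\beta}} + \omega_{\bar{\beta} \alpha}.
\end{equation}
The function $R_{\theta}$ is the trace of the $(1,1)$-part of
$d\omega_{\alpha}{}^{\alpha}$ with respect to $(h_{\alpha \bar{\beta}})$.

Put $b \coloneqq 2 + 2/n$, and let $|du|_{\theta}$ be the
$L_{\theta}$-norm of $du|_{H}$.
We use two basic facts from~\cite{JL87}.
The first is that, for every smooth $u > 0$,
\begin{equation}
\label{eq:functional}
  \frF(u^{2/n} \theta) = \frac{E_{\theta}(u)}{\|u\|_{L^{b}}^{2}},
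  \qquad
  E_{\theta}(u) \coloneqq
  \int_{X} (b |du|_{\theta}^{2} + R_{\theta} u^{2}) \, d\mu_{\theta}.
\end{equation}
The second is the Folland-Stein inequality~\cite{FS74}:
there is a constant $C$ such that
\[
  \|u\|_{L^{b}}^{2}
  \leq C \int_{X} (|du|_{\theta}^{2} + u^{2}) \, d\mu_{\theta}
\]
for all smooth $u$.
Together they show that
\begin{equation}
\label{eq:positive}
  R_{\theta} > 0 \text{ on } X
  \quad \Longrightarrow \quad
  \lambda(X, H, J) \geq C^{-1} \min(b, \min R_{\theta}) > 0.
\end{equation}

Now let $(M, \omega)$ be a compact K\"ahler manifold of dimension $n$.
We denote by $S(\omega)$ its K\"ahler scalar curvature,
that is, half the Riemannian one.
It is additive under products and equals the Gaussian curvature when $n = 1$.
Suppose that $p \colon P \to M$ is the unit circle bundle of a Hermitian
line bundle with real first Chern class $-[\omega]$.
Take a connection form on $P$ and divide it by $2\pi$,
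so that its integral over each fiber is $1$.
After adding the pull-back of a $1$-form on $M$,
we obtain such a form $\theta$ with $d\theta = p^{*} \omega$.
Give $H \coloneqq \Ker \theta \cong p^{*} TM$ the complex structure $J$
of $TM$.
The following lemma is classical; see~\cite{Web77}.

\begin{lemma}
\label{lem:bundle}
The pair $(H, J)$ is a strongly pseudoconvex CR structure on $P$.
For $f \in C^{\infty}(M)$, regarded also as a function on $P$, we have
\[
  R_{\theta} = S(\omega),
  \qquad
  |df|_{\theta} = |df|_{\omega},
  \qquad
  \int_{P} f \, d\mu_{\theta} = \int_{M} f \, \omega^{n}.
\]
\end{lemma}

\begin{proof}
Write $\omega = i g_{\alpha \bar{\beta}} dz^{\alpha} \wedge d\bar{z}^{\beta}$
in holomorphic coordinates and put $\theta^{\alpha} \coloneqq p^{*} dz^{\alpha}$.
Then $d\theta^{\alpha} = 0$ and
$d\theta = i g_{\alpha \bar{\beta}} \theta^{\alpha} \wedge \theta^{\bar{\beta}}$.
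Hence $(H, J)$ is integrable and $L_{\theta}$ is the pull-back of the
K\"ahler metric, which gives the second formula.
The pull-backs of the Levi-Civita connection forms
solve~\eqref{eq:structure} with $\tau^{\beta} = 0$, which gives the first.
The third is integration over the fibers.
\end{proof}

\section{Deformations of CR structures with negative CR Yamabe constants}
\label{sec:deformation}

In this section and the next, $n \geq 2$ and
$M \coloneqq \CP^{1} \times \CP^{n-1}$.
Let $\sigma_{1}$ and $\sigma_{2}$ be the Fubini-Study forms of the two
factors, representing the hyperplane classes $a_{1}$ and $a_{2}$.
Thus $(\CP^{1}, \sigma_{1})$ is a round sphere of area $1$ and curvature
$4\pi$, and $s \coloneqq S(\sigma_{2})$ is a positive constant.
For a positive integer $k$, let $p \colon P_{k} \to M$ be the unit circle
bundle of $\calO(-k) \boxtimes \calO(-1)$.

If $v$ is a positive smooth function on $\CP^{1}$ with
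$\int_{\CP^{1}} v \, \sigma_{1} = 1$, then
\[
  \omega \coloneqq k v \sigma_{1} + \sigma_{2}
\]
is a K\"ahler form in the class $k a_{1} + a_{2}$.
By Lemma~\ref{lem:bundle}, it gives a strongly pseudoconvex CR structure
$(H_{k,v}, J_{k,v})$ on $P_{k}$, with a contact form $\theta$.
Denote its CR Yamabe constant by $\lambda(k, v)$.

\begin{proposition}
\label{prop:signs}
For every $k \geq 1$, we have $\lambda(k, 1) > 0$ and
$\inf_{v} \lambda(k, v) = -\infty$.
\end{proposition}

\begin{proof}
Norms and the non-negative Laplacian $\Delta$ on $\CP^{1}$ are taken with
respect to $\sigma_{1}$.
The formula for the Gaussian curvature of a conformal metric gives
\[
  R_{\theta} = S(\omega)
  = \frac{4\pi + \frac{1}{2} \Delta \log v}{k v} + s.
\]
This is positive for $v = 1$, so $\lambda(k, 1) > 0$ by~\eqref{eq:positive}.

Let $u$ be a positive smooth function on $\CP^{1}$.
Since $\omega^{n} = n k v \, \sigma_{1} \wedge \sigma_{2}^{n-1}$ and
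$|du|_{\omega}^{2} = |du|^{2}/(kv)$, Lemma~\ref{lem:bundle} yields
\[
  E_{\theta}(u)
  = n \int_{\CP^{1}} \Bigl( b |du|^{2} + \tfrac{1}{2} u^{2} \Delta \log v
    + (4\pi + k s v) u^{2} \Bigr) \sigma_{1}.
\]
Choose $u \coloneqq v^{-1/(2b)}$.
The integral of the middle term is then
\[
  -b \int_{\CP^{1}} u^{2} (\Delta \log u) \, \sigma_{1}
  = -b \int_{\CP^{1}} \langle d(u^{2}), d \log u \rangle \, \sigma_{1}
  = -2b \int_{\CP^{1}} |du|^{2} \, \sigma_{1},
\]
and therefore
\begin{equation}
\label{eq:key}
  E_{\theta}(u)
  = n \int_{\CP^{1}} \bigl( -b |du|^{2} + (4\pi + k s v) u^{2} \bigr) \sigma_{1}.
\end{equation}

Identify $\CP^{1}$ with the unit sphere in $\bbR^{3}$,
so that $4\pi \sigma_{1}$ is the usual area form,
and let $x \colon \CP^{1} \to [-1, 1]$ be the height function.
For a positive integer $m$, take
\[
  v \coloneqq 1 + \tfrac{1}{2} \sin(m x).
\]
Its integral is $1$ because the sine is odd.
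We have $|dx|^{2} = 4\pi (1 - x^{2})$, and $x$ pushes $\sigma_{1}$ forward
to the measure $dx/2$.
Hence
\[
  \int_{\CP^{1}} |dv|^{2} \, \sigma_{1}
  = \frac{\pi m^{2}}{2} \int_{-1}^{1} (1 - x^{2}) \cos^{2}(m x) \, dx
  \longrightarrow \infty
  \qquad (m \to \infty),
\]
as the last integral tends to $2/3$.
Since $1/2 \leq v \leq 3/2$, the function $u$ is bounded uniformly in $m$,
and $|du| \geq c |dv|$ with $c > 0$ independent of $m$.
Thus $E_{\theta}(u) \to -\infty$ by~\eqref{eq:key},
while $\|u\|_{L^{b}}^{b} = n k \int_{\CP^{1}} v^{1/2} \sigma_{1}$ stays bounded.
By~\eqref{eq:functional}, $\lambda(k, v) \to -\infty$.
\end{proof}

\section{Construction of a manifold with inequivalent CR structures}
\label{sec:construction}

It remains to see that different values of $k$ can give the same manifold
but different contact structures.
The next lemma is known (compare~\cite{WZ90,BGO07}),
and we recall its proof.

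\begin{lemma}
\label{lem:topology}
Let $k$ be even.
Then $P_{k}$ is diffeomorphic to $S^{2} \times S^{2n-1}$.
For every $v$, the class $c_{1}(H_{k,v}, J_{k,v})$ is $2 - nk$ times a
generator of $H^{2}(P_{k}; \bbZ) \cong \bbZ$.
\end{lemma}

\begin{proof}
The fiber of $\calO(-k) \boxtimes \calO(-1)$ at $(z, \ell)$ is the line
$\calO(-k)_{z} \otimes \ell$ in $\calO(-k)_{z} \otimes \bbC^{n}$.
Each unit vector of the latter space lies on exactly one such line.
Hence $P_{k}$ is the unit sphere bundle of
$\calO(-k) \otimes \bbC^{n} \to \CP^{1}$.
The clutching loop of this vector bundle is the $k$-th power of that of
$\calO(-1) \otimes \bbC^{n}$.
It is null-homotopic in $SO(2n)$, because $\pi_{1}(SO(2n)) = \bbZ/2$ and
$k$ is even.
Thus $P_{k} \cong \CP^{1} \times S^{2n-1}$ as smooth bundles over $\CP^{1}$,
and $p^{*} a_{1}$ generates $H^{2}(P_{k}; \bbZ) \cong \bbZ$.

A line bundle becomes trivial on its own circle bundle,
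so $p^{*}(k a_{1} + a_{2}) = 0$.
It follows that
\[
  c_{1}(H_{k,v}, J_{k,v})
  = p^{*} c_{1}(M)
  = p^{*}(2 a_{1} + n a_{2})
  = (2 - nk) \, p^{*} a_{1}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:signs}, there is a $v$ with
$\lambda(2, 1) > 0 > \lambda(4, v)$.
Use Lemma~\ref{lem:topology} to transport $(H_{2,1}, J_{2,1})$ and
$(H_{4,v}, J_{4,v})$ to $X$, and call the resulting structures $(H, J)$ and
$(\widetilde{H}, \widetilde{J})$.
Let $\theta$ and $\widetilde{\theta}$ be their contact forms.

Suppose that a diffeomorphism $\psi$ of $X$ maps $H$ to $\widetilde{H}$.
Then $\psi^{*} \widetilde{\theta} = f \theta$ for a nowhere vanishing
function $f$, so one of $\pm \psi^{*} \widetilde{J}$ is compatible with the
symplectic form $d\theta|_{H}$.
Any two compatible complex structures on a symplectic vector bundle are
homotopic~\cite[Section 2.4]{Gei08}.
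Hence $\psi^{*} c_{1}(\widetilde{H}, \widetilde{J}) = \pm c_{1}(H, J)$.
Since $\psi^{*}$ acts on $H^{2}(X; \bbZ) \cong \bbZ$ by $\pm 1$,
Lemma~\ref{lem:topology} gives $4n - 2 = 2n - 2$, a contradiction.
\end{proof}

\section{Continuity and variation of the CR Yamabe constant}
\label{sec:continuity}

We return to an arbitrary compact connected Hodge manifold $(M, \omega)$,
with $P$ and $\theta$ as in Lemma~\ref{lem:bundle}.
The contact forms in Theorem~\ref{thm:varying} are
\[
  \theta_{\varphi} \coloneqq \theta + p^{*} \alpha,
  \qquad
  \alpha \coloneqq \tfrac{i}{2} (\bar{\partial} - \partial) \varphi;
\]
they are written $\theta_{\varphi}/2\pi$ in~\cite{ST}.
The two shortcuts mentioned in the introduction are as follows.
Moser's isotopy preserves the contact form itself here,
so no volume forms have to be compared.
Also, the equality case of Bishop's inequality is not needed.

In the K\"ahler-Einstein case we quote the following results,
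as is done in~\cite{ST}.
\begin{enumerate}
\item[(a)] The standard contact form minimizes $\frF$ on
$S^{2n+1}$~\cite{JL88}.
A minimizer exists on $P$ if $\lambda(P) < \lambda(S^{2n+1})$~\cite{JL87}.
\item[(b)] Suppose that $\theta$ is Einstein, that is, its torsion vanishes
and its pseudohermitian Ricci tensor is a constant multiple of the Levi form.
If $P$ is not CR equivalent to $S^{2n+1}$, then every $u^{2/n} \theta$ of
constant pseudohermitian scalar curvature is a constant multiple of
$\theta$~\cite[Theorem 3]{Wan15}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:varying}]
Put $A \coloneqq ([\omega]^{n})^{1/(n+1)}$.
H\"older's inequality gives
\begin{equation}
\label{eq:Holder}
  \|u\|_{L^{2}}^{2} \leq A \|u\|_{L^{b}}^{2}.
\end{equation}

Since $\omega$ is arbitrary, it is enough to prove continuity at $\varphi = 0$.
For $t \in [0, 1]$, define a vector field $V_{t}$ on $P$ by
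$\theta_{t\varphi}(V_{t}) = 0$ and
$\iota(V_{t}) d\theta_{t\varphi} = -p^{*} \alpha$.
Its flow $\psi_{t}$ satisfies
\[
  \frac{d}{dt} \psi_{t}^{*} \theta_{t\varphi}
  = \psi_{t}^{*} \bigl( p^{*} \alpha + \iota(V_{t}) d\theta_{t\varphi} \bigr)
  = 0,
\]
so $\psi_{1}^{*} \theta_{\varphi} = \theta$.
As $\varphi \to 0$ in $C^{4}$, we have $V_{t} \to 0$ in $C^{1}$ uniformly
in $t$, and hence $\psi_{1} \to \mathrm{id}$ in $C^{1}$ by Gronwall's
inequality.
Pull back by $\psi_{1}$ the CR structure associated with $\varphi$.
The result has contact form $\theta$, its Levi form tends uniformly to
$L_{\theta}$, and its scalar curvature
$S(\omega_{\varphi}) \circ p \circ \psi_{1}$ tends uniformly to $R_{\theta}$.
Given $\varepsilon \in (0, 1)$, formulae~\eqref{eq:functional}
and~\eqref{eq:Holder} therefore show that
\[
  \lambda_{\varphi} \leq (1 + \varepsilon) \lambda_{0} + C \varepsilon,
  \qquad
  \lambda_{0} \leq (1 + \varepsilon) \lambda_{\varphi} + C \varepsilon
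\]
for all sufficiently small $\varphi$, where $C = A (\max |R_{\theta}| + 2)$.
This proves continuity.

By Lemma~\ref{lem:bundle} and the identity
$\int_{M} S(\omega_{\varphi}) \, \omega_{\varphi}^{n}
= 2 n \pi \, c_{1}(M) \cup [\omega]^{n-1}$,
the number $\frF(\theta_{\varphi})$ equals the quotient in the theorem for
every $\varphi$.
The first variation of~\eqref{eq:functional} at $u = 1$ shows that a
minimizer has constant scalar curvature.
If $\theta_{0}$ is a minimizer and $S(\omega_{\varphi})$ is not constant,
we thus get
$\lambda_{\varphi} < \frF(\theta_{\varphi}) = \frF(\theta_{0}) = \lambda_{0}$.

If $R_{\theta} = S(\omega)$ is a non-positive constant,
then~\eqref{eq:functional} and~\eqref{eq:Holder} give
$\frF(u^{2/n} \theta) \geq A R_{\theta} = \frF(\theta)$,
so $\theta$ is a minimizer.

Finally, let $\omega$ be K\"ahler-Einstein with $S(\omega) > 0$.
The proof of Lemma~\ref{lem:bundle} shows that $\theta$ is Einstein.
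Rescale it so that $R_{\theta} = n(n+1)$.
The Sasakian metric $g = \frac{1}{2} L_{\theta} + \theta \otimes \theta$
then satisfies $\Ric_{g} = 2n g$~\cite[Section 11.1]{BG08}, and
\[
  \frF(\theta) = n(n+1) \bigl( 2^{n} n! \operatorname{Vol}(P, g) \bigr)^{1/(n+1)}.
\]
On the standard CR sphere the same construction gives the unit round metric.
Hence $\frF(\theta) \leq \lambda(S^{2n+1})$ by Bishop's volume inequality
and~(a).
If $\lambda_{0} < \frF(\theta)$, then $P$ is not CR equivalent to the sphere
and has a minimizer by~(a).
By~(b), this minimizer is a constant multiple of $\theta$,
which contradicts $\lambda_{0} < \frF(\theta)$.
\end{proof}

\end{document}
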